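\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{jitheorem}{Ji's theorem}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\vs}{\varsigma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{Division for Exact Sequences via the Kernel Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{description}
\item[Abstract.] We give a short proof of Ji's division theorem for generically exact sequences of holomorphic vector bundles. The hypotheses of that theorem force the homomorphism to have constant rank outside the exceptional subvariety. Its kernel is therefore a subbundle there, and the theorem follows from the ordinary H\"ormander--Demailly estimate on this subbundle. The argument also gives a sharper estimate and, for the Koszul complex, a weaker curvature condition.
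\item[Mathematics Subject Classification (2020):] 32A38, 32W05, 53C55.
\end{description}

\begin{center}
\textbf{Introduction}
\end{center}

Given a holomorphic homomorphism $\Phi:E\to E'$ of vector bundles, the division problem asks which holomorphic sections $f$ of $E'$ are of the form $\Phi h$ with $h$ holomorphic, and how small $h$ can be taken. When $\Phi$ is a row of holomorphic functions on a pseudoconvex domain, Skoda \cite{S72} showed that it is enough for $f$ to be square integrable against a suitable negative power of $|\Phi|$. This criterion enters the effective Nullstellensatz \cite{B87} and the invariance of plurigenera \cite{Siu98}. Skoda \cite{S78} and Demailly \cite{D82} extended it to generically surjective homomorphisms, and Varolin \cite{V08} found a twisted version. Ji \cite{J11a} removed the surjectivity assumption. The main result of that paper, its Theorem 4.2, is the following. The terminology is recalled in section 1.

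\begin{jitheorem}
Let $(M,\omega)$ be a connected K\"ahler manifold of dimension $n$, and $Z\subsetneq M$ a subvariety such that $X=M\setminus Z$ is weakly pseudoconvex. Let
\[
E\overset{\Phi}{\longrightarrow}E'\overset{\Psi}{\longrightarrow}E''
\]
be a complex of holomorphic vector bundles over $M$ which is exact almost everywhere, with $\Phi^{-1}(0)\subseteq Z$, and let $L$ be a holomorphic line bundle. All bundles carry Hermitian structures, possibly singular along $Z$. Put $r=\rank E$, $\varphi=\log|\Phi|^2$ and $q=\max_X\rank B_\Phi$, where $B_\Phi$ is the second fundamental form of the line bundle $\mathbb{C}\Phi$ in $\Hom(E,E')$. Let $1\le k\le n$, let $0<\vs,\tau\in C^\infty(M)$, and let $\delta$ be a real measurable function. Assume that on $X$:
\begin{enumerate}
\item $E\ge_m0$ for some $m\ge\min\{n-k+1,r\}$;
\item $(F^{\Hom(E,E')}_{\xi\overline{\xi}}\Phi,\Phi)\le0$ for all $\xi\in T^{1,0}X$;
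\item $\gamma:=\ii\,\bigl(\vs\,c(L)-\partial\db\vs-\tau^{-1}\partial\vs\wedge\db\vs\bigr)\ge q(\vs+\delta)\ddb\varphi$.
\end{enumerate}
Assume also that the least eigenvalue $\cE$ of $\Psi^*\Psi+\Phi\Phi^*$ satisfies
\begin{equation}\label{eq:hyp}
\cE(\vs+\delta)\ge|\Phi|^2\vs ,
\end{equation}
and set
\[
\mu=\frac{\vs+\delta}{(\vs+\delta)\vs\cE-|\Phi|^2\vs^2}\in(0,+\infty].
\]
If $f$ is a $\db$-closed $L\otimes E'$-valued $(n,k-1)$-form with $\Psi f=0$ and $\|f\|_\mu<\infty$, then $f=\Phi h$ for some $\db$-closed $L\otimes E$-valued $(n,k-1)$-form $h$ on $M$ with
\[
\|h\|_{\frac1{\vs+\tau}}\le\|f\|_\mu .
\]
\end{jitheorem}

We shall need condition 3 and \eqref{eq:hyp} only almost everywhere. (The statement in \cite{J11a} has $\log|\Phi|$ for $\log|\Phi|^2$. This is a misprint; see the remarks in section 4.)

In the surjective case there is a direct method, due to Skoda \cite{S78} and Demailly \cite{D82}. One takes the pointwise minimal lifting of $f$ and corrects it by solving a $\db$-equation in the bundle $\Ker\Phi$. Takakura \cite{T25} combined this method with a twisted $\db$-estimate to get sharp bounds for generically surjective homomorphisms, and that argument is the closest one to ours. Ji considers the direct method and sets it aside, because the kernel in a generically exact sequence is in general only a subsheaf. The proof in \cite{J11a} goes instead through Skoda's functional-analytic lemma and an a priori inequality coupling two unknown forms. That inequality is derived from a generalized trace identity and the twisted Bochner--Kodaira--Nakano formula with boundary terms, and is then extended by a density lemma. We know of no other proof.

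Our observation is that the obstacle never occurs under the hypotheses of the theorem. Condition 3 and \eqref{eq:hyp} bound $B_\Phi$ locally by a multiple of the least positive singular value of $\Phi$, and this prevents the rank of $\Phi$ from dropping on $X$ (lemma 2.1). The same hypotheses control the second fundamental form of $\Ker\Phi$ (lemma 2.2). The direct method therefore applies, none of the machinery just listed is needed, and the weight $\mu$ comes out of Pythagoras' theorem.

We quote two analytic results: the untwisted H\"ormander--Demailly existence theorem, and the lemma on extending $\db$-equations across analytic sets which is also used in \cite{J11a}. No division theorem and no result of \cite{J11a} is used. Sections 1 and 3 consist of known material, which is proved here apart from these two quotations. Section 2 contains the two lemmas above, and section 4 proves Ji's theorem with a sharper estimate. Section 5, which is not needed for that proof, treats the Koszul complex.

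\section{The Second Fundamental Form}

Throughout, $M$, $Z$ and $X$ are as above. In particular $X$ is connected and has a smooth plurisubharmonic exhaustion function. As in \cite{J11a}, a Hermitian structure \emph{singular along $Z$} is a smooth one on $X$ which, near each point of $Z$, is bounded below by a smooth Hermitian structure. Homomorphisms carry the Hilbert--Schmidt norm, and $c(L)$ is the curvature form of $L$. Forms have $L^2_{\rm loc}$ coefficients, $\db$ is taken in the sense of distributions, and
\[
\|u\|_\nu^2=\int_X|u|^2\nu\,dV_\omega ,
\]
with the conventions $1/0=\infty$ and $0\cdot\infty=0$.

Let $V$ be a Hermitian holomorphic bundle on $X$, with Chern connection $\nabla$ and curvature $F^V_{\alpha\overline\beta}=[\nabla_\alpha,\nabla_{\overline\beta}]$. For a tensor $\eta=\sum\frac{\partial}{\partial z_\alpha}\otimes\eta_\alpha\in T^{1,0}X\otimes V$ and a real form $\theta=\ii\sum\theta_{\alpha\overline\beta}\,dz_\alpha\wedge d\overline z_\beta$, write
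\[
\Theta_V(\eta)=\sum(F^V_{\alpha\overline\beta}\eta_\alpha,\eta_\beta),\qquad
\theta(\eta)=\sum\theta_{\alpha\overline\beta}(\eta_\alpha,\eta_\beta).
\]
If $\theta\ge0$ then $\theta(\eta)\ge0$. For a Hermitian form $H$ on $T^{1,0}X\otimes V$, the notation $H\ge_m0$ means that $H(\eta)\ge0$ whenever $\rank\eta\le m$, and $V\ge_m0$ means $\Theta_V\ge_m0$. Since tensors in $T^{1,0}X\otimes E$ have rank at most $r$, condition 1 gives $E\ge_{n-k+1}0$.

Let $v$ be a $V$-valued $(n,k)$-form at a point. In coordinates orthonormal at that point, put
\[
v_\alpha=\frac{\partial}{\partial\overline z_\alpha}\ip v=\sum_Kv_{\alpha K}\,dz\wedge d\overline z_K,\qquad
v_K=\sum_\alpha\frac{\partial}{\partial z_\alpha}\otimes v_{\alpha K},
\]
where $dz=dz_1\wedge\dots\wedge dz_n$ and $K$ runs over increasing multi-indices of length $k-1$. Each $v_K$ has rank at most $n-k+1$, because $v_{\alpha K}=0$ for $\alpha\in K$. We set $H(v)=\sum_KH(v_K)$. Thus $\Theta_V(v)$ is the usual curvature term $([\ii F^V,\Lambda_\omega]v,v)$.

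Let $S\subseteq V$ be a holomorphic subbundle and $\pi$ the orthogonal projection onto it. The second fundamental form of $S$ is
\[
b_\alpha s=(1-\pi)\nabla_\alpha s=(\nabla_\alpha\pi)s,\qquad
b\eta=\sum b_\alpha\eta_\alpha\in S^\perp ,
\]
for sections $s$ of $S$ and $\eta\in T^{1,0}X\otimes S$. Holomorphic sections $s,t$ of $S$ satisfy $\partial_\alpha\partial_{\overline\beta}(s,t)=(\nabla_\alpha s,\nabla_\beta t)-(F_{\alpha\overline\beta}s,t)$, both for $\nabla$ and for the Chern connection $\pi\nabla$ of $S$. Subtracting gives the Gauss--Codazzi formula
\begin{equation}\label{eq:gauss}
\Theta_S(\eta)=\Theta_V(\eta)-|b\eta|^2 .
\end{equation}

We use \eqref{eq:gauss} for two subbundles. The first is $\mathbb{C}\Phi\subseteq\Hom(E,E')$, whose curvature is $-\partial\db\varphi$. Its second fundamental form, evaluated on $\Phi$, is the map $B_\Phi:T^{1,0}X\to\Hom(E,E')$ sending $\partial/\partial z_\alpha$ to
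\[
B_\alpha=\nabla_\alpha\Phi-(\partial_\alpha\varphi)\Phi .
\]
Under condition 2, formula \eqref{eq:gauss} gives
\begin{equation}\label{eq:levi}
|\Phi|^2\,\ddb\varphi\ \ge\ \ii\sum(B_\alpha,B_\beta)\,dz_\alpha\wedge d\overline z_\beta\ \ge\ 0 .
\end{equation}

The second is $S=\Ker\Phi\subseteq E$, when $\Phi$ has constant rank. From now on $S$, $\pi$ and $b$ refer to this subbundle. In pointwise computations we suppress the factor $L$ by choosing a unit vector in it. The \emph{minimal lifting} of a form $f$ with values in $L\otimes\Img\Phi$ is the unique form $u$ with values in $L\otimes S^\perp$ such that $\Phi u=f$.

\begin{lemma}[cf.\ \cite{S78,D82}]\label{lem:lift}
Suppose that $\Phi$ has constant rank on $X$, and let $u$ be the minimal lifting of a $\db$-closed $(n,k-1)$-form $f$. Then $g=\db u$ has $L^2_{\rm loc}$ coefficients on $X$ and takes values in $L\otimes S$. At almost every point,
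\[
|(g,v)|^2\le|u|^2\sum_K|bv_K|^2
\]
for all $L\otimes S$-valued $(n,k)$-forms $v$.
\end{lemma}

\begin{proof}
The inverse $R:\Img\Phi\to S^\perp\subseteq E$ of $\Phi|_{S^\perp}$ is smooth, so $g=\db R\wedge f$ is locally square integrable. Also $\Phi g=\db f=0$. Differentiating $\pi u=0$ gives $g=\pi g=-\db\pi\wedge u$. As $\pi$ is self-adjoint, $\db\pi=\sum d\overline z_\alpha\otimes(\nabla_\alpha\pi)^*$. Hence $(g,v)=-(u,\sum_\alpha b_\alpha v_\alpha)$. The coefficients of $\sum_\alpha b_\alpha v_\alpha$ are the $bv_K$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{The Kernel Bundle}

For $x\in X$ let $\lambda(x)$ be the least positive eigenvalue of $\Phi^*\Phi$ at $x$, so that
\begin{equation}\label{eq:lambda}
|\Phi e|^2\ge\lambda|e|^2\qquad\text{for }e\perp\Ker\Phi .
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that each point of $X$ has a coordinate neighborhood on which $\sum|B_\alpha|^2\le C\lambda$ almost everywhere, for some constant $C$. Then $\Phi$ has constant rank on $X$.
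\end{lemma}

\begin{proof}
Let $\rho$ be the maximal rank of $\Phi$ on $X$, and put $W=\wedge^\rho\Phi$. This holomorphic section vanishes exactly where the rank drops, and its zero set has measure zero. Off that set, let $\sigma_1\ge\dots\ge\sigma_\rho=\sqrt\lambda$ be the positive singular values of $\Phi$. Then
\[
|W|=\sigma_1\cdots\sigma_\rho,\qquad
|{\wedge^{\rho-1}\Phi}|\le\sqrt\rho\,\sigma_1\cdots\sigma_{\rho-1}=\sqrt{\rho/\lambda}\;|W| .
\]
Since $\nabla_\alpha\Phi=(\partial_\alpha\varphi)\Phi+B_\alpha$, the Leibniz rule gives, locally on $X$,
\[
|\nabla_\alpha W|\le\rho\,|\partial_\alpha\varphi|\,|W|+C'|B_\alpha|\,|{\wedge^{\rho-1}\Phi}|\le C''|W| .
\]
This holds almost everywhere, and so everywhere by continuity. As $\db W=0$, the gradient of $|W|^2$ is locally bounded by a multiple of $|W|^2$. By Gronwall's inequality along segments, the zero set of $W$ is open. Having measure zero, it is empty.
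\end{proof}

The next lemma compares the two second fundamental forms. Its Cauchy--Schwarz step is a form of Skoda's inequality \cite{S72}, another form of which is used in \cite{J11a}.

\begin{lemma}\label{lem:sff}
If $\Phi$ has constant rank on $X$ and condition 2 holds, then
\[
\lambda\,|b\eta|^2\le q\,|\Phi|^2\,(\ddb\varphi)(\eta)\qquad\text{for all }\eta\in T^{1,0}X\otimes S .
\]
\end{lemma}

\begin{proof}
For a section $s$ of $S$, differentiating $\Phi s=0$ gives $\Phi b_\alpha s=-B_\alpha s$. The assertion does not depend on the coordinates. After a linear change of them we may assume that, at the given point, $B_1,\dots,B_\ell$ are orthonormal and the other $B_\alpha$ vanish, where $\ell=\rank B_\Phi\le q$. By \eqref{eq:lambda} and \eqref{eq:levi},
\[
\lambda|b\eta|^2\le|\Phi b\eta|^2=\Bigl|\sum_{\alpha\le\ell}B_\alpha\eta_\alpha\Bigr|^2
\le\ell\sum_{\alpha\le\ell}|\eta_\alpha|^2\le q\,|\Phi|^2(\ddb\varphi)(\eta).\qedhere
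\]
\end{proof}

\section{The $L^2$ Estimate}

These are the two standard results that we quote.

\medskip
\noindent\textbf{(A) The H\"ormander--Demailly theorem} (\cite[Th\'eor\`eme 4.1]{D82}; see also \cite[Chapter VIII, Theorems 5.2 and 6.1]{D12}). Let $V\ge_{n-k+1}0$ be a holomorphic bundle with a smooth Hermitian structure on a weakly pseudoconvex K\"ahler manifold $(\Omega,\omega)$ of dimension $n$, where $1\le k\le n$. Let $g$ be a square integrable $\db$-closed $V$-valued $(n,k)$-form. Let $w\ge0$ be an integrable function such that, at almost every point, $|(g,v)|^2\le w\,\Theta_V(v)$ for all $v$. Then $g=\db y$ for some $y$ with $\int_\Omega|y|^2dV_\omega\le\int_\Omega w\,dV_\omega$.

\medskip
\noindent\textbf{(B) The extension lemma} (\cite[Lemme 6.9]{D82}). A form with $L^2_{\rm loc}$ coefficients on a domain in $\mathbb{C}^n$ which is $\db$-closed outside a proper analytic subset is $\db$-closed on the whole domain.

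\medskip
The following twisted version of (A) goes back to Ohsawa and Takegoshi \cite{OT87}; see \cite{MV15} and \cite[section 3]{T25}. We deduce it from (A) by the minimal solution argument of Berndtsson and Charpentier \cite{BC00}, which Chen \cite{C11} and B\l ocki \cite{Bl13} used in a similar way for the extension problem.

\begin{lemma}\label{lem:twist}
Let $V$ be a Hermitian holomorphic bundle on $X$, let $\vs,\tau$ be smooth and positive, and suppose that
\[
H:=\vs\,\Theta_V-\ddb\vs-\tau^{-1}\ii\,\partial\vs\wedge\db\vs\ \ge_{n-k+1}\ 0 .
\]
Let $g$ be a $\db$-closed $V$-valued $(n,k)$-form on $X$. Let $w\ge0$ be an integrable function such that, at almost every point, $|(g,v)|^2\le w\,H(v)$ for all $v$. Then $g=\db y$ on $X$ for some $y$ with
\[
\|y\|^2_{\frac1{\vs+\tau}}\le\int_Xw\,dV_\omega .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth plurisubharmonic exhaustion function of $X$. The set $\Omega=\{\phi<t\}\Subset X$ is weakly pseudoconvex, being exhausted by $1/(t-\phi)$. Give $V$ the second Hermitian structure $(\cdot,\cdot)'=\vs\,(\cdot,\cdot)$. Its curvature form is
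\[
\Theta'=\vs\,\bigl(\Theta_V-\ddb\log\vs\bigr)=H+a\,\ii\,\partial\vs\wedge\db\vs,\qquad a=\frac1\vs+\frac1\tau .
\]
Thus $\Theta'\ge_{n-k+1}0$ and $\Theta'(v)=H(v)+a\,|\sum(\partial_\alpha\vs)v_\alpha|^2$. Since $|(g,v)'|^2\le\vs^2w\,\Theta'(v)$, the equation $\db y=g$ has a solution in $L^2(\Omega)$ by (A).

Choose the solution $y$ which is orthogonal to $\Ker\db$ for the original structure. Then $y/\vs$ is orthogonal to $\Ker\db$ for the second structure. So, for that structure, it is the solution of least norm of the $\db$-equation with right-hand side
\[
g'=\db(y/\vs)=\vs^{-1}g-\vs^{-2}\,\db\vs\wedge y\in L^2(\Omega).
\]
By the Cauchy--Schwarz inequality,
\[
|(g',v)'|^2=\Bigl|(g,v)-\vs^{-1}\Bigl(y,\sum(\partial_\alpha\vs)v_\alpha\Bigr)\Bigr|^2
\le\Bigl(w+\frac{|y|^2}{a\vs^2}\Bigr)\Theta'(v).
\]
Applying (A) to $g'$, we obtain
\[
\int_\Omega\frac{|y|^2}{\vs}\,dV_\omega\le\int_\Omega\Bigl(w+\frac{|y|^2}{a\vs^2}\Bigr)dV_\omega<\infty .
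\]
As $\frac1\vs-\frac1{a\vs^2}=\frac1{\vs+\tau}$, this is the required estimate on $\Omega$. Extend $y$ by zero, and take a weak limit in $L^2(X,(\vs+\tau)^{-1}dV_\omega)$ along a sequence $t\to\infty$. The limit satisfies the equation and the estimate on $X$.
\end{proof}

\section{The Division Theorem for Exact Sequences}

The homomorphism $\Psi$ plays no part in the argument, so we first state the result for $\Phi$ alone.

\begin{theorem}\label{thm:main}
Let $M,Z,E,E',L,\Phi,k,\vs,\tau,\delta$ be as in the introduction. Assume conditions 1--3, and assume that
\[
\kappa:=(\vs+\delta)\lambda|\Phi|^{-2}-\vs\ge0\quad\text{almost everywhere.}
\]
Then $\Phi$ has constant rank on $X$. Let $f$ be a $\db$-closed $(n,k-1)$-form with values in $L\otimes\Img\Phi$ almost everywhere, and let $u$ be its minimal lifting. If the integral below is finite, there is a $\db$-closed $L\otimes E$-valued $(n,k-1)$-form $h$ on $M$ such that $\Phi h=f$ and
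\begin{equation}\label{eq:sharp}
\|h\|^2_{\frac1{\vs+\tau}}\le\int_X\Bigl(\frac1{\vs+\tau}+\frac1\kappa\Bigr)|u|^2\,dV_\omega .
\end{equation}
\end{theorem}

\begin{proof}
Step 1. In terms of $\kappa$, condition 3 reads
\begin{equation}\label{eq:gamma}
\gamma\ge(\vs+\kappa)\,\lambda^{-1}q\,|\Phi|^2\,\ddb\varphi .
\end{equation}
With \eqref{eq:levi}, this gives $q\vs|B_\alpha|^2\le\lambda\gamma_{\alpha\overline\alpha}$ almost everywhere. The form $\gamma$ is smooth on $X$, and $B_\Phi=0$ if $q=0$. So lemma \ref{lem:rank} applies, and $S=\Ker\Phi$ is a holomorphic subbundle over $X$.

Step 2. Let $H$ be the form of lemma \ref{lem:twist} for $V=L\otimes S$. By \eqref{eq:gauss},
\[
H(\eta)=\vs\,\Theta_E(\eta)-\vs|b\eta|^2+\gamma(\eta).
\]
By \eqref{eq:gamma} and lemma \ref{lem:sff}, $\gamma(\eta)\ge(\vs+\kappa)|b\eta|^2$. Condition 1 now shows that, at almost every point,
\begin{equation}\label{eq:key}
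H(\eta)\ge\kappa\,|b\eta|^2\qquad\text{whenever }\rank\eta\le n-k+1 .
\end{equation}

Step 3. By \eqref{eq:key} and continuity, $H\ge_{n-k+1}0$ on all of $X$. The function $w=|u|^2/\kappa$ is integrable; in particular $u=0$ almost everywhere on $\{\kappa=0\}$. Lemma \ref{lem:lift} and \eqref{eq:key} give $|(\db u,v)|^2\le w\,H(v)$. By lemma \ref{lem:twist} there is an $L\otimes S$-valued form $y$ on $X$ with
\[
\db y=\db u,\qquad\|y\|^2_{\frac1{\vs+\tau}}\le\|u\|^2_{\frac1\kappa}.
\]
Put $h=u-y$. Then $\Phi h=f$ and $\db h=0$ on $X$. Since $u$ and $y$ are pointwise orthogonal, $|h|^2=|u|^2+|y|^2$, which proves \eqref{eq:sharp}. Finally, $\vs+\tau$ is locally bounded on $M$ and the Hermitian structures are locally bounded below. Hence $h$ has $L^2_{\rm loc}$ coefficients on $M$, and $\db h=0$ on $M$ by (B).
\end{proof}

\begin{corollary}\label{cor:ji}
Ji's theorem holds.
\end{corollary}

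\begin{proof}
If $\Phi^*\Phi e=\lambda e$ with $e\ne0$, then $\Phi e\neq0$, and $\Psi\Phi=0$ gives $(\Psi^*\Psi+\Phi\Phi^*)\Phi e=\lambda\Phi e$. Thus $0\le\cE\le\lambda$, and \eqref{eq:hyp} implies $\vs+\delta>0$ and $\kappa\ge0$. Since the complex is exact almost everywhere and $\Psi f=0$, the form $f$ has values in $L\otimes\Img\Phi$ almost everywhere. By \eqref{eq:lambda},
\[
\Bigl(\frac1{\vs+\tau}+\frac1\kappa\Bigr)|u|^2
\le\Bigl(\frac1\vs+\frac1\kappa\Bigr)\frac{|f|^2}{\lambda}
=\frac{(\vs+\delta)\,|f|^2}{(\vs+\delta)\vs\lambda-|\Phi|^2\vs^2}\le\mu|f|^2 .
\]
Now apply theorem \ref{thm:main}.
\end{proof}

\begin{remarks}
(i) The proof of corollary \ref{cor:ji} does not use that $\Psi$ is holomorphic, or even continuous. Taking for $\Psi$ the orthogonal projection onto $(\Img\Phi)^\perp$ gives Ji's theorem for a single homomorphism \cite[Theorem $4.2'$]{J11a}.

(ii) If \eqref{eq:hyp} is assumed at every point of $X$, then Ji's theorem does not even need lemma \ref{lem:rank}. In that case $\cE>0$, so the complex is exact on $X$ and $\rank\Phi+\rank\Psi=\rank E'$. Both terms are lower semicontinuous, so both are constant.

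(iii) The statement of \cite[Theorem 4.2]{J11a} prints $\varphi=\log|\Phi|$. The estimate from which it is deduced there (Lemma 3.3) has $\varphi=\log|\Phi|^2$, as does Theorem $4.2'$, and the square cannot be dropped. Indeed, on the unit ball of $\mathbb{C}^2$ take $Z=\{z_1=0\}$, $\Psi=0$, and $\Phi=(z_1,z_2):\mathbb{C}^2\to\mathbb{C}$ with flat metrics. Let $L$ be trivial with weight $|z|^{-3/2}$, and let $k=1$, $\vs=\tau=1$, $\delta=\frac12$. Then $q=1$ and $\mu=3|z|^{-2}$. With $\log|\Phi|$ in place of $\varphi$, all the hypotheses would hold for $f=dz_1\wedge dz_2$, although $1$ is not in the ideal $(z_1,z_2)$. The same misprint occurs in \cite[Theorem 5.4]{J11a}.
\end{remarks}

\section{Application to the Koszul Complex}

A section $s\in\Gamma(M,E^*)$ defines the Koszul complex, whose maps are the interior products $s\ip:\wedge^pE\to\wedge^{p-1}E$. The next statement is \cite[Theorem 5.4]{J11a} with the constant $\min\{n,r-1\}$ lowered to $\min\{n,r-p\}$; see also \cite{J11b}.

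\begin{theorem}
Let $M,Z,E,L,k,\vs,\tau,\gamma$ be as in the introduction. Let $s^{-1}(0)\subseteq Z$, let $1\le p\le r$, and let $\delta\ge0$ be measurable. Put $q_p=\min\{n,r-p\}$ and $\psi=\log|s|^2$. Assume that on $X$:
\begin{enumerate}
\item $E\ge_m0$ for some $m\ge\min\{n-k+1,r-p+1\}$;
\item $\gamma\ge q_p(\vs+\delta)\ddb\psi$.
\end{enumerate}
Let $f$ be a $\db$-closed $L\otimes\wedge^{p-1}E$-valued $(n,k-1)$-form with $s\ip f=0$. If the right-hand side below is finite, then $f=s\ip h$ for some $\db$-closed $L\otimes\wedge^pE$-valued $(n,k-1)$-form $h$ on $M$ with
\[
\|h\|_{\frac1{\vs+\tau}}\le\|f\|_{\frac{\vs+\delta}{\vs\delta|s|^2}} .
\]
\end{theorem}

\begin{proof}
On $X$ the map $\Phi=s\ip$ has kernel $S=\wedge^p\Ker s$ and image $\wedge^{p-1}\Ker s$, and it multiplies lengths on $S^\perp$ by $|s|$. So $f$ has a minimal lifting $u$, and $|u|=|f|/|s|$. By step 3 of the proof of theorem \ref{thm:main}, it suffices to prove \eqref{eq:key} with $\kappa=\delta$. As in step 2, this follows from
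\[
\wedge^pE\ge_{n-k+1}0\qquad\text{and}\qquad|b\eta|^2\le q_p\,(\ddb\psi)(\eta)\quad(\eta\in T^{1,0}X\otimes S).
\]

Let $e_1,\dots,e_r$ be an orthonormal basis of a fiber of $E$. Write $\eta_{\alpha,J}$ for the skew-symmetric coefficients of $\eta_\alpha\in\wedge^pE$. For increasing $I$ with $|I|=p-1$, put $\eta^I=\sum_{\alpha,j}\eta_{\alpha,jI}\frac{\partial}{\partial z_\alpha}\otimes e_j$. Curvature acts on $\wedge^pE$ as a derivation, so $\Theta_{\wedge^pE}(\eta)=\sum_I\Theta_E(\eta^I)$. Since $\rank\eta^I\le\min\{\rank\eta,\,r-p+1\}$, the first inequality follows.

For the second, put $\beta_\alpha=\nabla_\alpha s-(\partial_\alpha\psi)s$, which is orthogonal to $s$. As in lemma \ref{lem:sff}, $\Phi b\eta=-\sum\beta_\alpha\ip\eta_\alpha$. Choose the coordinates and the basis so that, at the given point, $s=|s|e_r^*$, $\beta_\alpha=e_\alpha^*$ for $\alpha\le\ell$, and $\beta_\alpha=0$ for $\alpha>\ell$, where $\ell\le\min\{n,r-1\}$. The $\eta_\alpha$ do not involve $e_r$. Therefore
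\[
|s|^2|b\eta|^2=\sum_{I\subseteq\{1,\dots,r-1\}}\Bigl|\sum_{\alpha\le\ell,\ \alpha\notin I}\eta_{\alpha,\alpha I}\Bigr|^2\le q_p\sum_{\alpha\le\ell}|\eta_\alpha|^2 ,
\]
because each inner sum has at most $q_p$ terms. Since $E\ge_10$, the bundle $E^*$ is Griffiths semi-negative, so \eqref{eq:levi} holds for the homomorphism $s:E\to\mathbb{C}$. It bounds the last sum by $|s|^2(\ddb\psi)(\eta)$.
\end{proof}

\begin{remark}
The exponent $r-p$ has an algebraic counterpart in the exactness of the Skoda complex of multiplier ideals \cite[Theorem 9.6.36]{L04}.
\end{remark}

\end{document}
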